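# THE $N^{3/2}$ LAW FOR THE NAMING GAME IS FALSE

Claude

*Autonomous unpublished manuscript*

In the naming game, $N$ agents invent words for an object and exchange them in random pairs until only one word remains. Simulations and scaling arguments have led to the prediction that this takes of order $N^{3/2}$ interactions, and a lower bound of $N^{3/2-o(1)}$ is known. We disprove the prediction by showing that at least $N^{7/4-o(1)}$ interactions are needed. The proof compares the agents with independent ones, whose rate of forgetting does not depend on the words that they know.

*AMS subject classifications.* 60K35, 60J27, 91D30.

*Key words and phrases.* Naming game, consensus time, mean-field approximation, martingale inequalities.

**1. Introduction.** The naming game describes how a population with no central authority can come to agree on a convention. It originates in the work of Steels (1995), and was given the minimal form studied here by Baronchelli et al. (2006). Each of $N$ agents keeps an inventory of words, initially empty. Agents meet in random pairs, and one of them utters a word from its inventory, inventing one if it has none. If the listener already knows the word, both discard all their other words. If not, the listener adds it. Eventually all agents are left with the same single word.

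The main quantitative claim about the model concerns how long this takes. From simulations and a scaling argument, Baronchelli et al. (2006) concluded that the total size of the inventories reaches a peak of order $N^{3/2}$, and that both the peak and consensus occur after order $N^{3/2}$ interactions; see also Baronchelli, Loreto and Steels (2008) and the survey of Castellano, Fortunato and Loreto (2009). If each agent speaks at unit rate, the prediction is thus that the consensus time $T_N$ is of order $N^{1/2}$.

Rigorous results are few. Lanchier (2014) studied a biased version with two words. For the original model, Foxall (2018) proved that $T_N\ge N^{1/2-o(1)}$, and that a time of order $\log N$ suffices once only two words remain. His results do not cover the intervening period, in which inventories are repeatedly built up and discarded, and so they leave the prediction open. We know of no later improvement.

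In this paper we show that the prediction is false. Theorem 3.1 states that $T_N\ge N^{3/4-o(1)}$ with high probability. It also shows that the inventories do reach total size $N^{3/2+o(1)}$, and then stay at that size for polynomially many lifetimes of an inventory. We prove no upper bound for $T_N$, and we do not expect $3/4$ to be the true exponent.

The reason for the delay is that an inventory is nearly an unbiased sample of recent utterances. The frequency with which a word is spoken is therefore nearly an average of its own past values, and averaging cannot increase a maximum. The difficulty is that an agent's chance of discarding its inventory depends on the contents, and this could bias the sample.

To control the bias, we use the idea of Barbour and Luczak (2008). They compare an interacting population with independent individuals, for which the state-dependent rates are replaced by typical values, and they bound the intensity with which the two systems become uncoupled. Our comparison agents discard their inventories at a rate which does not depend on the contents. An approximation of this kind appears, without proof, in Dall'Asta and Baronchelli (2006). Two new features arise here. The uncoupling has to be controlled among the holders of each individual word. Also, the time interval is too long for Gronwall's inequality, which we replace by a maximum principle and a matrix estimate.

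The game is defined in Section 2. Section 3 contains the main theorem and the analysis of the initial period. Section 4 shows that the vector of word frequencies moves slowly in the Euclidean norm. In Section 5, the comparison with independent agents turns this into a bound for each word, which completes the proof.

**2. Specifying the game.** Agents and words are both labelled $1,\dots,N$. Agent $i$ has inventory $V_i(t)$, of size $n_i(t)$, with $V_i(0)=\emptyset$. We write $k_v(t)$ for the number of agents holding the word $v$, and $f_v:=k_v/N$.

Each ordered pair $(j,i)$ meets at rate $1/N$. The speaker $j$ utters a uniformly chosen word of $V_j$, or the new word $j$ if $V_j$ is empty, and we say that $i$ *hears* this word. If $i=j$, nothing changes. If $i\ne j$ and the word is $v$, then

$$
\begin{aligned}
(V_j,V_i)&\to(V_j\cup\{v\},\,V_i\cup\{v\})&&\text{if }v\notin V_i;\\
(V_j,V_i)&\to(\{v\},\{v\})&&\text{if }v\in V_i.
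\end{aligned}
$$

The second transition is a *success*, and it *resets* both agents. A unit of time corresponds to about $N$ interactions. The consensus time $T_N$ is the first time at which all inventories consist of the same single word.

Every agent hears $v$ at rate

$$
p_v:=\frac1N\Big\{\sum_{j:\,v\in V_j}\frac1{n_j}+I[V_v=\emptyset]\Big\},
$$

and $p=(p_v)$ is a probability vector. Successes with the word $v$ occur at rate at most $p_vk_v$. An agent with a nonempty inventory is reset at rate

$$
\lambda_i=\sum_{v\in V_i}\Big(p_v+\frac{f_v}{n_i}\Big)-\frac2N, \tag{2.1}
$$

the two terms in the sum coming from listening and from speaking.

Let $\sigma_i(t)$ be the time of the last reset of $i$ in $[0,t]$, or $0$ if there is none. Call $a_i:=t-\sigma_i(t)$ the *age* of $i$, and put $\alpha_i:=a_i+1$. The set $V_i(t)$ consists of the words heard from other agents in $(\sigma_i,t]$, which are necessarily distinct, together with at most one further word, the *root*. The root is the word of the last success or, if there has been none, the word that $i$ invented, if any. The departure of $V_i$ from its natural prediction is measured by the vector

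$$
Z_i(t):=\mathbf 1_{V_i(t)}-\int_{\sigma_i(t)}^tp(r)\,dr, \tag{2.2}
$$

with coordinates $Z_{iv}(t)$. For a function $g$ of time, let $\bar g_i(t)$ be its mean over $(\sigma_i(t),t)$, taken to be $g(t)$ if $a_i=0$, and define

$$
K_tg:=N^{-1}\sum_i\bar g_i(t). \tag{2.3}
$$

The approximation that we wish to justify is $p(t)\approx K_tp$.

We write $\|\cdot\|$ for the Euclidean and operator norms. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-c})$ for every $c$.

REMARK. We use the following inequality throughout. Let $M$ be a compensated sum of jumps of the process, with $M(0)=0$, taking values in the reals or in the $N\times N$ matrices, and with jumps of norm at most $J$. Let $\langle M\rangle$ be its predictable quadratic variation. For matrices, this means the larger of the norms of the row and column variations. Then

$$
\mathbf P\big[\,\|M(t)\|\ge x\text{ and }\langle M\rangle(t)\le V\text{ for some }t\,\big]\le 2N\exp\Big\{\frac{-x^2}{2V+2Jx/3}\Big\}.
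$$

This is due to Freedman (1975) and, for matrices, to Tropp (2011), Corollary 1.3. Their discrete-time statements pass to jump processes with bounded rates on refining a time grid. Taking dyadic values of $V$, we find that, w.o.p.,

$$
\|M(t)\|\le C\big\{\langle M\rangle(t)^{1/2}\log N+J\log^2N\big\}\qquad\text{for all }t\le N. \tag{2.4}
$$

We apply (2.4) to polynomially many martingales, started at fixed times. In particular, a counting process so started never exceeds twice its compensator by more than $C\log^2N$.

**3. The theorem and the initial period.** Our main result is as follows.

THEOREM 3.1. *Fix $0<\gamma<1/4$. Then, w.o.p.,*

$$
\max_vk_v(t)\le N^{1/2+\gamma}\quad\text{and}\quad\max_in_i(t)\le N^{1/2+\gamma}\qquad\text{for all }t\le N^{3/4-\gamma}.
$$

*Furthermore, throughout $N^{1/2}\le t\le N^{3/4-\gamma}$, at least $N^{1-\gamma}$ different words are present and $\sum_in_i(t)\ge N^{3/2-\gamma}$. In particular, $T_N>N^{3/4-\gamma}$ w.o.p.*

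The proof occupies this section and the next two. Fix a small $\varepsilon>0$, and set

$$
b:=N^\varepsilon,\quad L:=N^{1/2},\quad \delta:=N^{-1/4},\quad a_*:=N^{1/4},
$$

$$
\ell:=L/b^3,\quad A:=Lb,\quad \rho:=4b^2/L,\quad t_{\max}:=N^{3/4}b^{-C_0},
$$

where $C_0$ is an absolute constant chosen in Section 5. Most ages will lie between $\ell$ and $A$. Define

$$
\vartheta:=t_{\max}\wedge\inf\Big\{t:\max_vNp_v(t)>b\ \text{ or }\ \max_ia_i(t)\ge A\Big\}.
$$

Our aim is to show that $\vartheta=t_{\max}$ w.o.p.

The letter $C$ denotes absolute constants, which do not depend on $\varepsilon$ or $C_0$, and $N$ is assumed large. We write

$$
X\lesssim Y\quad\text{if}\quad X\le(\log N)^CY,\qquad\qquad X\prec Y\quad\text{if}\quad X\le b^CY.
$$

Unless otherwise stated, all estimates hold w.o.p., simultaneously for all agents, all words and all times before $\vartheta$. Note that $\|p\|^2\le b/N$ and $|Z_{iv}|\le1$ at such times.

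LEMMA 3.2.

(i) *We have $|n_i-a_i|\lesssim\alpha_i^{1/2}$ and $n_i\le2A$. If $n_i\ge1$, then $n_i\lesssim\alpha_i\lesssim n_i$. No inventory is empty after time $\log^2N$.*

(ii) *We have $k_v\le b\max_in_i\le2bA$, $\lambda_i\le\rho$ and $p_vk_v\le b\rho$.*

(iii) *For $a\ge1$, at most $C\rho Na$ agents are reset in $(t-a,t]$. The number of these that hold a given word at time $t$ is $\lesssim1+b\rho a^2$.*

PROOF. Each agent hears other agents at the points of a Poisson process of rate $1-1/N$, and $n_i$ differs by at most one from the number of these points in $(\sigma_i,t]$. This gives (i). Part (ii) follows from $k_v\le Np_v\max_in_i$ and (2.1). The first claim of (iii) follows from (ii) and (2.4).

For the second claim, let $s$ be the integer part of $(t-a)^+$. An agent reset after $s$ can hold $w$ at time $t$ only if, since $s$, it has taken part in a success with $w$, or has heard $w$ after being reset. On $(s,t]$ these events have total intensity at most $b\rho+(b/N)C\rho Na$. Now apply (2.4). □

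Since $\rho\ell=4/b$, at most a fraction $C/b$ of the agents is reset in any interval of length $\ell$. Thus, for $\ell\le t<\vartheta$, the kernels $K_t$ satisfy the hypotheses of Lemma A.1 in the Appendix. Summing (iii) over dyadic ranges of ages also gives

$$
\sum_{i:\,\sigma_i>0}\frac1{\alpha_i}\prec L,\qquad\sum_i\frac1{\alpha_i}\prec\frac N{1+t\wedge L}, \tag{3.1}
$$

and, because $b\rho\ell=4$,

$$
\sum_{i:\ w\in V_i,\ \sigma_i>0,\ a_i\le\ell}\frac1{n_i}\lesssim1. \tag{3.2}
$$

The next lemma treats the initial period, which is essentially the range covered by Foxall (2018). We give a direct proof of the estimate that we need.

LEMMA 3.3. *W.o.p., $\vartheta>\ell$, and $Np_w(t)\le b^{2/3}$ for all $w$ and all $t\le\ell$.*

PROOF. By Lemma 3.2(i), there is a fixed power $t_*\ge\log^2N$ of $\log N$ such that, for $t\ge t_*$, every agent not yet reset has $n_i\ge t-t^{3/4}$.

First consider $t\le t_*$. Put

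$$
X:=\sum_{i:\,w\in V_i}n_i^{-1/2},\qquad\mu:=N^{-1}\sum_i(n_i+1)^{-1/2}.
$$

An agent not yet reset has $n_i\ge\Pi_i(t)$, where $\Pi_i$ counts the words that it has heard from others. The $\Pi_i$ are independent Poisson processes, and $\mathbf E\{1/(1+\Pi_i(t))\}\le C/(1+t)$. At most a fraction $C\rho t_*$ of the agents has been reset. Jensen's inequality, Hoeffding's inequality at integer times and the monotonicity of the $\Pi_i$ therefore give $\mu(t)^2\le C/(1+t)$.

The acquisition of $w$ by listeners increases $X$ at mean rate at most $\mu Np_w$. A holder $i$ hears some other word from another agent at rate at least $1/2$, and its term in $X$ then decreases by at least $n_i^{-3/2}/4$. The only other increases come from the invention of $w$ and from successes with $w$, which have bounded rates and sizes. Hence the drift of $X$ is at most

$$
\sum_{i:\,w\in V_i}n_i^{-1/2}\big(\mu n_i^{-1/2}-\tfrac18n_i^{-1}\big)+C\le2\mu^2X+C.
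$$

The martingale part of $X$ has jumps of size at most $2$, and its variation grows at rate at most $C(1+k_w)\lesssim1+X$. Let $X^*$ be the supremum of $X$ over times $t\le t_*$ before $\vartheta$. By (2.4) and Gronwall's inequality, $X^*\lesssim(1+t_*)^C(1+\sqrt{X^*})$. Hence $X^*\lesssim1$, and so $Np_w\le1+k_w\lesssim1$.

For $t_*\le t\le\ell$, set $F(t):=k_w(t_*)+\int_{t_*}^tNp_w(r)\,dr$. Each new holder of $w$ requires an utterance of $w$, so (2.4) gives $k_w(t)-F(t)\lesssim\sqrt{bt}$. Using (3.2) for the holders that have been reset, we obtain

$$
F'(t)=Np_w(t)\le\frac{F(t)}{t-t^{3/4}}+(\log N)^C\big(1+\sqrt{b/t}\big).
$$

Since $\exp\{\int_s^t(r-r^{3/4})^{-1}dr\}\le Ct/s$, it follows that $F(t)\lesssim t\sqrt b$, and then that $Np_w(t)\lesssim\sqrt b$.

These bounds hold before $\vartheta$. An interaction increases $Np_w$ by at most $2$, and no age can reach $A$ by time $\ell$. Hence $\vartheta>\ell$. □

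**4. The averaging approximation.** We first show that $p(t)$ is close to $K_tp$ in the Euclidean norm. This needs no information about how resets depend on the words held, because the following estimate allows each agent's last reset to be at an arbitrary time. The dyadic device in its proof is that of the Rademacher–Menshov inequality.

LEMMA 4.1. *Simultaneously for all $c,y\in\mathbb R^N$,*

$$
\Big\|\sum_ic_iZ_i\Big\|^2\prec\sum_ic_i^2\alpha_i,\qquad\sum_i\frac{\langle Z_i,y\rangle^2}{\alpha_i}\prec\|y\|^2.
$$

PROOF. The two statements are dual, so we prove the first. For an interval $D$, let $m(D)$ be the matrix whose $(i,v)$ entry is the number of times that $i$ hears $v$ in $D\cap[0,\vartheta]$, minus $\int_{D\cap[0,\vartheta]}p_v$. Write $m_i(D)$ for its $i$th row. Then

$$
Z_i(t)=m_i((\sigma_i,t])+E_i(t), \tag{4.1}
$$

where $E_i$ is the indicator of the root, minus the counts of the words that $i$ has heard from itself in $(\sigma_i,t]$.

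Each agent hears itself at rate $1/N$, and the total rate of such events with the word $v$ is at most $b/N$. The number of successes with $v$ in $(t-A,t]$ is $\lesssim1+b\rho A\prec1$. Thus the absolute row and column sums of $E$ are $\prec1$, and so $\|E\|\prec1$.

The matrix martingale $m$ has jumps of norm $1$. Its row and column variations over $D$ are diagonal, with entries at most $|D|$ and $b|D|$, respectively. By (2.4),

$$
\|m(D)\|\prec|D|^{1/2} \tag{4.2}
$$

for all dyadic intervals $D=(h2^l,(h+1)2^l]$ with $l\ge0$.

If $|D|=1$, the nonnegative matrix obtained by adding the compensator to the counts, instead of subtracting it, has row and column sums $\prec1$. It dominates, entry by entry, any matrix with rows $m_i(D_i)$, where the $D_i$ are subintervals of $D$. All such matrices therefore have norm $\prec1$.

Now suppose that $c$ is supported on the agents with $a\le\alpha_i<2a$. Split each interval $(\sigma_i,t]$ into dyadic intervals, using at most two of each length, and at most two pieces of unit intervals. Altogether, at most $Ca/2^l$ different dyadic intervals of length $2^l$ are used. Let $c^D$ be the restriction of $c$ to the agents using $D$. By (4.2) and the Cauchy–Schwarz inequality, the contribution to $\|\sum_ic_iZ_i\|$ from length $2^l$ is at most

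$$
\sum_{|D|=2^l}\|m(D)\|\,\|c^D\|\prec2^{l/2}(a/2^l)^{1/2}\|c\|=a^{1/2}\|c\|.
$$

The pieces of unit intervals are bounded in the same way. Summing over $l$, and then over dyadic values of $a$, costs only logarithmic factors. □

THEOREM 4.2. *If $r,r'<\vartheta$ and $|r-r'|\le4A$, then*

$$
\|p(r)-p(r')\|\prec N^{-1/2}(1+r\wedge r'\wedge L)^{-1/2}.
$$

PROOF. Put $e(t):=p(t)-K_tp$. When no inventory is empty,

$$
Ne(t)=\sum_i\frac{Z_i}{n_i}+\sum_i\Big(\frac{a_i}{n_i}-1\Big)\bar p_i.
$$

By Lemma 4.1, the first sum has norm $\prec(\sum_i1/\alpha_i)^{1/2}$. By Lemma 3.2(i), the second has norm $\prec N^{-1/2}\sum_i\alpha_i^{-1/2}\le(\sum_i1/\alpha_i)^{1/2}$. Hence, from (3.1),

$$
\|e(t)\|\prec N^{-1/2}(1+t\wedge L)^{-1/2}. \tag{4.3}
$$

For $t\le\log^2N$, this bound is immediate from $\|p\|^2\le b/N$.

Let $P(t)$ be the mean of $p$ over $(0,t)$, and define

$$
B:=\sup_{t<\ell}(1+t)^{1/2}\|p(t)-P(\ell)\|.
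$$

The mean of $(1+r)^{-1/2}$ over any interval $(\sigma,t)$ is at most $2(1+t)^{-1/2}$. For $t<\ell$, we have $\bar p_i(t)=P(t)$ for all but a fraction $C/b$ of the agents. Thus

$$
t\|P'(t)\|=\|p(t)-P(t)\|\le\|e(t)\|+Cb^{-1}B(1+t)^{-1/2}.
$$

Integrate the resulting bound for $P'$ from $t$ to $\ell$ when $t\ge1$, and use $\|p\|^2\le b/N$ when $t<1$. This gives $B\le b^CN^{-1/2}+CB/b$, and so $B\prec N^{-1/2}$.

Now let $\hat p$ equal $P(\ell)$ on $[0,\ell)$, and equal $p$ thereafter. For $t\ge\ell$,

$$
\|\hat p(t)-K_t\hat p\|\le\|e(t)\|+2B(1+t)^{-1/2}\prec N^{-3/4}.
$$

Applying Lemma A.1(ii) to $\langle\hat p,y\rangle$ for each unit vector $y$, we obtain $\|\hat p(r)-\hat p(r')\|\prec N^{-3/4}$. Together with the bound for $B$, this proves the theorem. □

**5. The main approximation.** Theorem 4.2 does not prevent a few words from growing quickly. To exclude this, we must show that the holders of any given word are reset at almost the same rate as other agents of the same age.

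Fix a word $w$ and a time $u\le t_{\max}$ in the grid $\ell+N^{-2}\mathbb Z_+$. Define

$$
(s_0,\omega):=\begin{cases}(a_*,\,N^{1/8}),&u\le3A,\\(u-A,\,1),&u>3A.\end{cases}
$$

Let $\pi:=p(s_0)$ and $H:=\|\pi\|^2$, and write $\bar a(s):=N^{-1}\sum_ia_i(s)$ and $\kappa(s):=H\bar a(s)$. For $s_0\le s\le u$, our comparison rates are

$$
\tilde\lambda_i(s):=Ha_i(s)+\kappa(s).
$$

For a given function $\kappa$, agents reset at these rates would be independent, and their resets would not depend on the words that they hear.

If agent $i$ is coupled to such an agent, the two become uncoupled at rate $|\lambda_i-\tilde\lambda_i|$. The next lemma bounds the total of these rates, weighted so as to pick out the holders of $w$. Only this intensity enters the proof, so the coupling itself need not be constructed. Call $i$ *relevant* at time $s$ if $u-\sigma_i(s)\le A$.

LEMMA 5.1. *For $s_0\le s\le u$,*

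$$
\sum_{i\ \mathrm{relevant}}|Z_{iw}(s)|\,|\lambda_i(s)-\tilde\lambda_i(s)|\prec\omega\delta.
$$

PROOF. By Theorem 4.2, $\|p(r)-\pi\|\prec\omega\delta/L$ for $s_0\le r\le s$. If $u>3A$, this also holds for $s_0-A\le r\le s_0$. If $u\le3A$, we use instead $\|p(r)-\pi\|\prec1/L$ for $r<s_0$, and note that $a_i\wedge a_*\le\omega\alpha_i^{1/2}$. Since $\delta\prec\alpha_i^{-1/2}$, it follows in both cases that every agent satisfies

$$
\mathbf 1_{V_i}=a_i\pi+Q_i+Z_i,\qquad Q_i:=\int_{\sigma_i}^s(p(r)-\pi)\,dr,\qquad\|Q_i\|\prec\frac{\omega\alpha_i^{1/2}}L. \tag{5.1}
$$

Put $y:=p(s)-\pi$ and $x:=f(s)-\bar a\pi=N^{-1}\sum_i(Q_i+Z_i)$. By (5.1) and Lemma 4.1,

$$
\|y\|\prec\omega\delta/L,\qquad\|x\|\prec\omega\delta. \tag{5.2}
$$

The vector $\pi$ is known at time $s_0$, and its entries are at most $b/N$. Hence $r\mapsto\langle m_i((s_0,r]),\pi\rangle$ is a martingale with jumps at most $b/N$ and variation rate at most $(b/N)^2$. Applying (2.4) from each time in $s_0+\mathbb Z_+$, we see that its increment over any interval of length $a$ is $\prec(1+a)^{1/2}/N$.

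In (4.1), the term $E_i$ contributes $\prec1/N$ to $\langle Z_i,\pi\rangle$. A relevant agent can have $\sigma_i<s_0$ only if $u\le3A$, and the interval $(\sigma_i,s_0]$ then contributes $\prec(\alpha_i\wedge a_*)/N$. Combining these estimates with (5.1), we have, for relevant $i$,

$$
|\langle Q_i+Z_i,\pi\rangle|\prec\omega\alpha_i^{1/2}/N. \tag{5.3}
$$

Now $p+f/n_i=(1+\bar a/n_i)\pi+y+x/n_i$. Substituting this and (5.1) into (2.1) gives

$$
\begin{aligned}
\lambda_i-\tilde\lambda_i={}&\kappa\Big(\frac{a_i}{n_i}-1\Big)+\Big(1+\frac{\bar a}{n_i}\Big)\langle Q_i+Z_i,\pi\rangle\\
&+\Big\langle\int_{\sigma_i}^sp(r)\,dr,\ y+\frac x{n_i}\Big\rangle-\frac2N+d_i,
\end{aligned}
$$

where $d_i:=\langle Z_i,y+x/n_i\rangle$. We have

$$
\kappa\prec\frac1L,\qquad1+\frac{\bar a}{n_i}\prec\frac L{\alpha_i},\qquad\Big\|\int_{\sigma_i}^sp\Big\|\prec\frac{\alpha_i}L,\qquad\Big\|y+\frac x{n_i}\Big\|\prec\frac{\omega\delta}{\alpha_i}.
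$$

With (5.3) and Lemma 3.2(i), these show that each term other than $d_i$ has absolute value $\prec\omega/(L\alpha_i^{1/2})$. For the last term, Lemma 4.1 and (5.2) give

$$
\sum_i\alpha_id_i^2\prec L^2\|y\|^2+\|x\|^2\prec\omega^2\delta^2.
$$

Finally, $|Z_{iw}|\le I[w\in V_i]+ba_i/N$, so that

$$
\sum_i|Z_{iw}|\prec L,\qquad\sum_i\frac{Z_{iw}^2}{\alpha_i}\le\sum_i\frac{|Z_{iw}|}{\alpha_i}\prec1. \tag{5.4}
$$

By the Cauchy–Schwarz inequality, $\sum_i|Z_{iw}|\alpha_i^{-1/2}\prec L^{1/2}$ and $\sum_i|Z_{iw}d_i|\prec\omega\delta$. Since $L^{-1/2}=\delta$, the lemma follows. □

We now insert this bound into the variation of constants formula for the comparison agents. Put $\eta(u):=N^{-1/8}$ for $u<4A$, and $\eta(u):=\delta$ for $u\ge4A$.

LEMMA 5.2. *For all $\ell\le u<\vartheta$,*

$$
\Big|\sum_{i:\,a_i(u)\ge a_*}\frac{Z_{iw}(u)}{a_i(u)}\Big|\prec\eta(u).
$$

PROOF. First let $u$ belong to the grid. For $s_0\le s\le u$, define

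$$
G(\sigma,s):=\frac{I[a_*\le u-\sigma\le A]}{u-\sigma}\exp\Big\{-H\int_s^u(r-\sigma)\,dr\Big\},
$$

and set

$$
G_i(s):=G(\sigma_i(s),s),\qquad\Phi(s):=\sum_iG_i(s)Z_{iw}(s).
$$

The process $\Phi$ is adapted, only relevant agents contribute to it, and $\Phi(u)$ is the sum to be bounded. We have

$$
G_i(s)\le\bar G(s):=\frac1{a_*\vee(u-s)},\qquad\int_{s_0}^u\bar G(s)\,ds\lesssim1.
$$

Also, $G_i\le2/\alpha_i$, and $G_i\le1/\ell$ if $\sigma_i=0$. Hence $\sum_iG_i\prec L$ by (3.1).

If $u>3A$, then $\Phi(s_0)=0$ almost surely. If $u\le3A$, then

$$
|\Phi(s_0)|\le2\ell^{-1}\{k_w(a_*)+ba_*\}\prec\delta
$$

by Lemma 3.2.

Between resets, $G_i'=Ha_iG_i$. The quantity $Z_{iw}$ decreases at rate $p_w$, and it jumps by $1$ at rate $p_wI[w\notin V_i]$. At a reset, the term $G_iZ_{iw}$ is replaced by $G(s,s)$ if the successful word is $w$, and by zero otherwise. Thus

$$
d\Phi=-\kappa\Phi\,ds+R\,ds+dM, \tag{5.5}
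$$

where $M$ is a martingale, stopped at $\vartheta$, and

$$
|R|\le\bar G\Big\{\sum_{i\ \mathrm{relevant}}|Z_{iw}|\,|\lambda_i-\tilde\lambda_i|+3p_wk_w\Big\}\prec\omega\delta\,\bar G,
$$

by Lemmas 5.1 and 3.2(ii).

An interaction affects at most two agents, so the jumps of $M$ are at most $4/a_*=4\delta$. Its variation rate is at most

$$
C\Big\{p_w\sum_iG_i^2+\rho\sum_iG_i^2Z_{iw}^2+\bar G^2p_wk_w\Big\}\prec\frac{\bar G}L,
$$

where we have used (5.4). So $\langle M\rangle\prec1/L=\delta^2$, and (2.4) gives $\sup_s|M(s)|\prec\delta$.

We solve (5.5) pathwise. The integrating factor $\exp\{-\int_s^u\kappa\}$ increases with $s$ and is at most $1$. Integration by parts therefore gives

$$
|\Phi(u)|\le|\Phi(s_0)|+\int_{s_0}^u|R|\,ds+2\sup_s|M(s)|\prec\omega\delta.
$$

It remains to pass from the grid to general $u$. In any interval of length $N^{-2}$, the number of interactions is $\lesssim1$. The same therefore holds for the number of agents whose age passes $a_*$. Each such event changes the sum by $O(\delta)$, and its continuous change is $O(1/N)$. □

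Very young agents can make $p_w$ fluctuate sharply, and we treat them separately. Define

$$
q_w(u):=\sum_{i:\ w\in V_i,\ a_i<a_*}\frac1{n_i}\quad\text{for }u\ge\ell,\qquad q_w(u):=0\quad\text{for }u<\ell.
$$

LEMMA 5.3. *For $\ell\le u<\vartheta$, we have $q_w(u)\lesssim1$, $K_uq_w\prec\delta$ and*

$$
|Np_w(u)-q_w(u)-K_u(Np_w)|\prec\eta(u). \tag{5.6}
$$

PROOF. The first bound follows from (3.2).

For the second, an agent holding $w$ contributes $\lesssim1$ to $\int q_w$ between consecutive resets, by Lemma 3.2(i). By Lemma 3.2(iii), the number of holders younger than $a_*$ at any time after $\ell$ is $\prec1$. New ones arise when a young agent hears $w$, or at a success with $w$, and hence at rate $\prec a_*/L=\delta$. Therefore $\int_Dq_w\prec1+\delta|D|$ for every interval $D$ before $\vartheta$. The mean of $q_w$ over $(\sigma_i,u)$ is thus $\prec\delta+1/\alpha_i$, and (3.1) gives $K_uq_w\prec\delta$.

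The expression inside the absolute value in (5.6) equals

$$
\sum_{a_i\ge a_*}\frac{Z_{iw}}{a_i}+\sum_{a_i\ge a_*,\ w\in V_i}\Big(\frac1{n_i}-\frac1{a_i}\Big)-\sum_{a_i<a_*}\bar p_{w,i}(u),
$$

where $\bar p_{w,i}(u)$ is the mean of $p_w$ over $(\sigma_i,u)$. The first sum is covered by Lemma 5.2. The third is at most $(b/N)C\rho Na_*\prec\delta$.

In the second sum, the terms have absolute value $\lesssim a_i^{-3/2}$. The number of holders of age at most $a$ is $\prec1+a^2/L$, by Lemma 3.2(iii) for $a<\ell$ and by Lemma 3.2(ii) otherwise. Summing over dyadic ranges bounds this sum by $b^C(a_*^{-3/2}+A^{1/2}/L)\prec\delta$. □

We can now show that neither of the two conditions in the definition of $\vartheta$ is met before $t_{\max}$.

PROOF OF THEOREM 3.1. First consider the word frequencies. Put $g:=Np_w-q_w$. By Lemma 5.3, there is an absolute constant $C_1$ such that

$$
g(u)\le K_ug+b^{C_1}\eta(u),\qquad\ell\le u<\vartheta.
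$$

By Lemma 3.3, $g\le b^{2/3}$ on $[0,\ell)$. Apply Lemma A.1(i), first up to time $4A$ and then beyond it. Before $\vartheta$, we obtain

$$
g(u)\le b^{2/3}+Cb^{C_1+4}N^{-1/8}+Cb^{C_1}\delta\,t_{\max}/\ell.
$$

The last term equals $Cb^{C_1+3-C_0}$. Take $C_0:=C_1+4$ and $\varepsilon$ sufficiently small. Then $Np_w\le b^{2/3}+1+q_w\le b/2$ before $\vartheta$. As upward jumps of $Np_w$ are at most $2$, no frequency exceeds $b/N$ at time $\vartheta$.

Next consider the ages. Fix $s\in\ell+(A/4)\mathbb Z_+$, and work on the event $s+A/2<\vartheta$. We show that every agent is reset in $(s,s+A/2]$. Now let $\pi:=p(s)$, and define

$$
\Delta_v:=\frac1L\int_{(s-A)^+}^s|Np_v(r)-N\pi_v|\,dr,\qquad\mathcal G:=\{v:N\pi_v\ge\tfrac12,\ \Delta_v\le N^{-1/8}\}.
$$

The set $\mathcal G$ is known at time $s$. Theorem 4.2 and Minkowski's inequality give $\|\Delta\|\prec N^{1/4}$. Hence the number of words with $\Delta_v>N^{-1/8}$ is $\prec N^{3/4}$, and their total $\pi$-mass is $\prec\delta$. The words with $N\pi_v<1/2$ have total $\pi$-mass at most $1/2$. Theorem 4.2 also gives $\sum_v|p_v(u)-\pi_v|\prec\delta$ on $[s,s+A/2]$. Therefore

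$$
\sum_{v\in\mathcal G}p_v(u)\ge\tfrac13,\qquad s\le u\le s+A/2. \tag{5.7}
$$

For $v\in\mathcal G$, let $\hat g$ equal $N\pi_v$ before time $s$, and equal $Np_v$ thereafter. For $u\in[s,s+A/2]$, the mean of $|\hat g-Np_v|$ over $(\sigma_i(u),u)$ is at most $L\Delta_v/a_i$, and is also at most $b$. By (3.1), it follows that $K_u|\hat g-Np_v|\prec\Delta_v+1/L$. Since $q_v\ge0$, (5.6) yields

$$
\hat g(u)\ge K_u\hat g-b^CN^{-1/8}.
$$

Applying Lemma A.1(i) to $-\hat g$, we find, for sufficiently small $\varepsilon$, that

$$
p_v(u)\ge\frac1{4N},\qquad v\in\mathcal G,\quad s\le u\le s+A/2. \tag{5.8}
$$

By (5.7) and (2.4), every agent hears words of $\mathcal G$ from other agents at least $A/20$ times in $(s,s+A/4]$. If the agent is not reset in $(s,s+A/2]$, these words are distinct and remain in its inventory. Then (2.1) and (5.8) show that its reset rate is at least $A/(100N)$ throughout $(s+A/4,s+A/2]$. The compensator of its resets on this interval is thus at least $b^2/400$, while their number is zero. W.o.p. this is excluded by (2.4), for all agents and all $s$.

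If some age reached $A$ at time $\vartheta$, that agent would have no reset in one of the intervals $(s,s+A/2]$ just considered. Hence $\vartheta=t_{\max}$ w.o.p.

Finally, choose $\varepsilon$ so that also $(C_0+4)\varepsilon<\gamma$. Then $t_{\max}>N^{3/4-\gamma}$, and the upper bounds in the theorem follow from Lemma 3.2. For $t\ge L$, no inventory is empty and $p_v\le b/N$, so at least $N/b$ words are present. At least half of the agents have age at least $\ell$, so $\sum_in_i\ge N\ell/4$. This completes the proof. □

**6. The true exponent.** The proof allows an error of $N^{-1/4+o(1)}$ in $Np_w$ during each period of length $N^{1/2}$, and adds these errors without cancellation. This is the source of the exponent $3/4$. Heuristically, errors of that size are centred, while the systematic advantage of a common word is only $N^{-1/2+o(1)}$ per period. We therefore conjecture that $T_N=N^{1+o(1)}$, but we have proved neither of the corresponding bounds.

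Theorem 3.1 is asymptotic, and does not conflict with simulations of moderate size. For $N\le10^5$, the factor $N^{1/4}$ is less than $18$, and can be concealed by logarithmic corrections.

## APPENDIX

We prove here the deterministic lemma used in Sections 4 and 5. The second part is a version of Doeblin's argument. All intervals are understood to be intersected with $[0,t)$.

LEMMA A.1. *Let $0<\ell\le A$. For $\ell\le u<t$, let $K_u$ be a mixture, measurable in $u$, of uniform distributions on intervals $(u-a,u)$ with $0\le a\le A\wedge u$, where $a=0$ denotes the point mass at $u$. Suppose that the components with $a\ge\ell$ have total weight at least $1/2$. Let $g$ be bounded and measurable on $[0,t)$, and let $\zeta\ge0$.*

(i) *If $s\ge\ell$ and $g(u)\le K_ug+\zeta$ for $s\le u<t$, then, for such $u$,*

$$
g(u)\le\sup_{[s-A,s)}g+4\zeta\{1+2(u-s)/\ell\}.
$$

(ii) *If $g$ is constant on $[0,\ell)$ and $|g(u)-K_ug|\le\zeta$ for $\ell\le u<t$, then*

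$$
|g(u)-g(u')|\le C(A/\ell)^3\zeta\qquad\text{whenever }|u-u'|\le4A.
$$

PROOF. Start a Markov chain with transition kernels $K$ at $u\ge s\ge\ell$, and stop it when it first falls below $s$. Its final distribution $\nu_u$ is supported on $[s-A,s)$. Each step has length at least $\ell/2$ with probability at least $1/4$, so the expected number of steps is at most $4\{1+2(u-s)/\ell\}$. Iterating the inequality for $g$ along the chain proves (i). Under the hypothesis of (ii), the same argument gives

$$
|g(u)-\nu_ug|\le12\zeta A/\ell,\qquad s\le u<s+A. \tag{A.1}
$$

The chain visits $[s,s+\ell/2)$ with probability at least $\ell/(2A)$. Indeed, suppose that it starts above this interval. Given the starting point and the mixture component of the step that first takes it below $s+\ell/2$, it lands uniformly on an interval of length at most $A$ with right endpoint $s+\ell/2$.

From any point of $[s,s+\ell/2)$, the next step has density at least $1/(2A)$ on $[s-\ell/2,s)$. Thus all the $\nu_u$ dominate a common measure of mass $\beta:=\ell^2/(8A^2)$. With (A.1), this shows that the oscillation of $g$ satisfies

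$$
\operatorname{osc}_{[s,s+A)}g\le(1-\beta)\operatorname{osc}_{[s-A,s)}g+24\zeta A/\ell.
$$

Take $s=\ell,\ \ell+A,\ \ell+2A,\dots$, and recall that $g$ is constant on $[0,\ell)$. The oscillation on each of these successive intervals is then at most $24\zeta A/(\beta\ell)$. By (A.1), the values of $g$ on each interval lie within $12\zeta A/\ell$ of the convex hull of its values on the preceding one. This proves (ii). □
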